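\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Imm}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the index of a gradient vector field]{On the index of a gradient vector field at an arbitrary real analytic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
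\subjclass[2020]{Primary 32S30, 57R25; Secondary 32S35, 32S60, 14P25}

\begin{abstract}
We study a real analytic function germ on a real analytic variety, with no restriction on the singular locus or on the critical locus. The monodromy and the complex conjugation define a symmetric form on a space of thimbles of the Milnor fibre. We prove that its signature is the radial index of the gradient, counted with weights given by local intersection cohomology. On a rational homology manifold this is the index itself. On an isolated complete intersection singularity the index becomes one signature on the Milnor fibre plus an invariant of the link. With suitable coefficients, the unweighted index is a signature on every variety.
\end{abstract}
\maketitle

\section*{Introduction}

Let $g$ be a real function germ on $\CC^n$ with an isolated critical point. By a theorem of Gusein-Zade (\cite{GZ}, see also \cite{V}), the index of its gradient on $\RR^n$ equals $(-1)^{n(n+1)/2}\sgn\Var^{-1}\sigma$, where $\Var$ is the variation operator and $\sigma$ is the complex conjugation. Ebeling and Gusein-Zade \cite{EG1} extended this to a function with an isolated critical point on an isolated complete intersection singularity ({\em icis}) given by $p$ equations. They smooth the equations one at a time and obtain a sum of $p+1$ signatures of forms attached to the chosen equations and smoothing. The method requires a complete intersection, an isolated complex singular point, and an isolated complex critical point.

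We remove all three hypotheses. To a real function $g$ on a pure-dimensional variety $X$ we attach one topologically defined form $Q_g$, using neither equations nor a smoothing, and we compute its signature (Theorem~\ref{main}). The signature equals the index if $X$ is a rational homology manifold. For non-isolated critical points we have not found this in the literature even when $X=\CC^n$. For an {\em icis} we get a formula in terms of the vanishing cycles of $g$ alone. We determine exactly when the index and the signature differ by a constant. For arbitrary $X$ and $g$ we enlarge $Q_g$ to a form whose signature is the index (Theorem~\ref{all}). The proofs use Saito's Hodge modules in place of morsifications, and they also extend Arnold's bound \cite{A} for the index to singular varieties.

\section{Basic definitions}\label{sec1}

All germs are taken at the origin of a fixed space $\CC^m$, $m\ge2$, and functions vanish at the origin. Sheaves and (co)homology have real coefficients. A germ $X$ of a reduced complex analytic variety is {\em real} if $\sigma X=X$. A holomorphic function germ $g$ is {\em real} if $g\circ\sigma=\bar g$. We write $Y_\RR=Y\cap\RR^m$. For $0<\delta\ll\eps\ll1$ put
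$$B=X\cap\{\|z\|\le\eps\},\qquad F^\pm=B\cap g^{-1}(\pm\delta),\qquad F=F^+ .$$
Thus $\partial B$ is the link of $X$ and $F$ is the Milnor fibre of $g$.

If $g$ has an isolated critical point on $X_\RR$, then the radial index of its gradient \cite{EG1} (of the 1-form $dg$, if $X_\RR$ has a non-isolated singularity) is
\begin{equation}\label{index}
\ind_0\grad g=1-\chi(F^-_\RR),
\end{equation}
see \cite[Theorem~2]{EG2}. For all other $g$ we take (\ref{index}) as the definition.

\begin{definition}
Let $\beta$ be a subanalytically constructible function on $X_\RR$. The {\em index of $g$ with weight $\beta$} is
$$\ind(g;\beta)=\beta(0)-\int_{F^-_\RR}\beta\,d\chi ,$$
where $\int_Y\beta\,d\chi=\sum_k k\,\chi_c(Y\cap\beta^{-1}(k))$. In particular $\ind(g;1)=\ind_0\grad g$.
\end{definition}

A constructible complex $K$ on $X$ is called {\em real} if it is equipped with an isomorphism $\tau:\sigma^*K\to K$ such that $\tau\circ\sigma^*\tau=1$. The induced maps $H^*(Y;K)\to H^*(\sigma Y;K)$ on hypercohomology are also denoted by $\tau$. For $x\in X_\RR$ put
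$$\chi_K(x)=\sum_j(-1)^j\tr\bigl(\tau\mid \mathcal H^j(K)_x\bigr).$$
This function is additive in distinguished triangles compatible with $\tau$. We need the usual Lefschetz formula.

\begin{proposition}\label{lef}
If $Y\subset X$ is compact, subanalytic and $\sigma$-invariant, then $\sum_j(-1)^j\tr(\tau\mid H^j(Y;K))=\int_{Y_\RR}\chi_K\,d\chi$.
\end{proposition}

\begin{proof}
Take an invariant triangulation of $Y$, adapted to $K$, in which every invariant simplex is fixed pointwise. Filter $Y$ by skeleta. Two interchanged open simplices contribute $0$. A fixed open simplex of dimension $k$ contributes $(-1)^k\chi_K(x)$, where $x$ is any of its points.
\end{proof}

\begin{definition}
Let $X$ have pure dimension $n$, and let $IC_X$ be its intersection complex, equal to $\RR[n]$ on the smooth part. It is real. We put $\alpha=(-1)^n\chi_{IC_X}$. In other words, $\alpha(x)$ is the Lefschetz number of $\sigma$ on the local intersection cohomology of $X$ at $x$.
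\end{definition}

\begin{example}\label{exalpha}
If $X$ is a rational homology manifold near $x$, then $\alpha(x)=1$. This applies to smooth points and to all quotient singularities. If $X$ has an isolated singularity, then $\alpha(0)=\sum_{j<n}(-1)^j\tr(\sigma\mid H^j(\partial B))$.
\end{example}

\section{On the topology of Milnor fibres on singular varieties}\label{sec2}

For the standard properties of perverse sheaves, Milnor fibrations and nearby cycles we refer to \cite{D}, \cite{KS}, \cite{Sch}. A sign is called {\em universal} if it is the same for all varieties, sheaves and functions considered.

Let $\omega$ be the dualizing complex of $X$. We identify $\sigma^*\omega$ with $\omega$ in the way that commutes with integration. Throughout this section $K$ is a real perverse sheaf on $X$ with a perfect pairing $S:K\otimes K\to\omega$ of {\em parity} $w$. This means that
$$S(y,x)=S(\tau x,\tau y)=(-1)^wS(x,y).$$
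Here and below identities between morphisms of sheaves are written with elements.

A real function $f$ {\em has an isolated critical point} if, for some complex analytic Whitney stratification of $X$ adapted to $K$, it has no critical points on the strata outside the origin. For such an $f$ put
$$C_\pm=\{z\in B\setminus\{0\}:\pm\Imm f(z)\ge0\},\qquad E_f(K)=H^0(B,C_+;K).$$
The conjugation interchanges $C_+$ and $C_-$. Hence the cup product defines a bilinear form on $E_f(K)$:
$$q_f(x,y)=S(x,\tau y)\in H^0(B,B\setminus\{0\};\omega)=\RR .$$
If $K$ is supported at the origin, then $E_f(K)$ is its stalk.

\begin{proposition}\label{exact}
The functor $E_f$ is exact on perverse sheaves constructible with respect to the given stratification. The form $q_f$ is symmetric and non-degenerate. In its definition one may replace $(B,C_\pm)$ by $(B',\partial B'\cap C_\pm)$, where $B'$ is either $B$ or the Milnor tube $B\cap\{|f|\le\delta\}$.
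\end{proposition}

\begin{proof}
The set $C_+$ retracts onto $\partial B\cap C_+$ by the conic structure. The function $\Imm f$ is a stratified submersion outside the origin. So $C_+$ has the same cohomology as its open part $\{\Imm f>0\}$, that is, the cohomology of the Milnor fibre over $i\delta$. The upper half of the boundary of the tube also retracts onto this fibre. Thus the restrictions to both triads are isomorphisms, and they commute with cup products.

It also follows that $H^j(B,C_+;K)=\mathcal H^j(\phi_fK[-1])_0$. The sheaf $\phi_fK[-1]$ is perverse and supported at the origin, which gives exactness. Non-degeneracy is Poincar\'e--Verdier duality for $B$ with its boundary cut into two halves along a bicollared subspace. Finally, $S(y,\tau x)=(-1)^wS(\tau x,y)=S(x,\tau y)$.
\end{proof}

Now let $g$ be an arbitrary real function. Let $\Psi=\psi_gK[-1]$ be the perverse sheaf of nearby cycles, taken over the positive half-axis, and let $T$ be the counterclockwise monodromy. The sheaf $\Psi$ is real, and $\tau T\tau=T^{-1}$. It carries a perfect $T$-invariant pairing $S_\Psi$ (\cite[5.2.3]{S1}), which induces the Poincar\'e pairing $\langle x,y\rangle=\int_FS(x,y)$ up to a universal sign. The parity of $S_\Psi$ is $w-1$, because of the shift and because $\sigma$ reverses the orientation of $\CC$.

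Choose a Whitney stratification adapted to $K$, $\Psi$ and $g^{-1}(0)$ which satisfies Thom's condition $a_g$. Choose a real quadratic form $\rho$ on $\CC^m$ which is positive definite on $\RR^m$ and has an isolated critical point for this stratification. Almost every positive definite form will do. Indeed, quadratic forms have no common zero except the origin. By Bertini's theorem the bad forms therefore lie in countably many complex submanifolds of positive codimension, and these meet the real forms in a set of measure zero. Put
$$\partial_\pm F=\partial F\cap\{\pm\Imm\rho\ge0\}.$$
By Thom's condition, the fibres $g^{-1}(t)$, $0<|t|\le\delta$, are transversal to $\partial B$ and to $\partial B\cap\{\Imm\rho=0\}$ in each stratum. Hence the monodromy acts on the triad $(F;\partial_+F,\partial_-F)$, and $\psi_g$ commutes with restriction to $B$ and to the two halves of $\partial B$. This gives
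$$E_\rho(\Psi)=H^{-1}(F,\partial_+F;K).$$
The operator $T$ is self-adjoint for the form $q_\rho$ on this space, since $S_\Psi(Tx,\tau y)=S_\Psi(x,T^{-1}\tau y)=S_\Psi(x,\tau Ty)$. We obtain a symmetric form
$$Q_{g,K}(x,y)=q_\rho(x,(T-1)y).$$

In the rest of the section we assume:
\begin{equation}\label{star}
\text{$K$ has no non-zero subobject or quotient supported in $g^{-1}(0)$.}
\end{equation}
Then the canonical morphism from $\Psi$ to $\Phi=\phi_gK[-1]$ is surjective, and the variation morphism $\Phi\to\Psi$ is injective. Therefore
\begin{equation}\label{ker}
\ker(T-1)=K|_{g^{-1}(0)}[-1],\qquad \Phi=\Psi/\ker(T-1),
\end{equation}
and $Q_{g,K}$ descends to a non-degenerate form on $E_\rho(\Phi)$.

\begin{proposition}\label{stokes}
Suppose that $g$ has an isolated critical point. Let $\Var:H^{-1}(F;K)\to H^{-1}(F,\partial F;K)$ be the variation operator. Consider the natural map $j:E_\rho(\Psi)\to H^{-1}(F;K)$ and the coboundary $\partial:H^{-1}(F;K)\to E_g(K)$. Then $\partial j$ is onto, and
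$$\langle x,\tau(T-1)y\rangle=\langle jx,\tau\Var jy\rangle,\qquad
q_g(\partial x,\partial y)=\pm\langle x,\tau\Var y\rangle$$
with a universal sign. Hence $\sgn q_g=d\,\sgn Q_{g,K}$ for a universal sign $d$.
\end{proposition}

\begin{proof}
The sheaf $\Phi$ is supported at the origin. The map $\partial j$ is the map $E_\rho(\Psi)\to E_\rho(\Phi)=E_g(K)$, which is onto by exactness. The boundaries of the fibres, together with their halves, form a trivial family over the whole disc $|t|\le\delta$. So $(T-1)y$ is the image of $\Var jy$ in $H^{-1}(F,\partial_+F;K)$. This gives the first identity.

Let $A_\pm$ be the halves of the boundary of the Milnor tube of $g$. Both retract onto $F$. Denote by $x_\pm$ the extensions of $x\in H^{-1}(F;K)$ to $A_\pm$. The common boundary $W$ of $A_+$ and $A_-$ is the union of $F^-$ and of $F'=F\cup(\partial F\times[-\delta,\delta])$. Let $u$ be the transport from $F$ to $F^-$ along the upper half circle, and $v$ the transport from $F^-$ to $F$ along the lower one. Then $T=vu$ and $\tau v^{-1}=u\tau$.

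The restriction from $W$ to $F'$ is onto in cohomology and kills $y_+-y_-$. So $y_+-y_-$ comes from a unique class in $H^{-1}(W,F';K)=H^{-1}(F^-,\partial F^-;K)$. By the definition of the variation, this class is $v^{-1}\Var y$. Stokes' formula, applied to the tube and then to a half of its boundary, gives
$$q_g(\partial x,\partial y)=\pm\int_WS(x_+,\tau(y_+)).$$
On the other hand $\int_WS(x_+,\tau(y_-))=0$, since both classes extend to $A_+$. Subtracting, we get
$$q_g(\partial x,\partial y)=\pm\int_{F^-}S(ux,\tau v^{-1}\Var y)=\pm\langle x,\tau\Var y\rangle .$$
The signs come only from coorientations and from the degrees of the classes, so they are universal.
\end{proof}

The main case is $K=IC_X$. Let $X$ have pure dimension $n\ge1$ and let $g$ vanish on no component of $X$, so that (\ref{star}) holds. Poincar\'e duality identifies $E_\rho(\Psi)$ with the intersection homology group
$$\hat H=IH_{n-1}(F,\partial_-F),$$
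the space of thimbles of $\rho$ on $F$. The monodromy $h_*$ acts on $\hat H$. The conjugation maps $\hat H$ to $IH_{n-1}(F,\partial_+F)$, which is dual to $\hat H$ under the intersection number $\circ$. If $F$ is smooth, these are ordinary homology groups.

\begin{definition}
The form $Q_g$ on $\hat H$ is
$$Q_g(x,y)=(-1)^{n(n+1)/2}\;x\circ\sigma_*(h_*y-y).$$
\end{definition}

Up to a sign depending only on $n$, this is $Q_{g,IC_X}$ for the Poincar\'e pairing on $IC_X$. In particular it is symmetric.

If $g$ has an isolated critical point, one has the classical operator $\Var:IH_{n-1}(F,\partial F)\to IH_{n-1}(F)$. By Proposition~\ref{stokes} the form $x\circ\sigma_*\Var y$ is symmetric, and its radical is $\ker\Var$. So it is the pullback by $\sigma_*\Var$ of a non-degenerate form on the image of $\Var$. The latter form is $(a,b)\mapsto(\Var^{-1}\sigma_*a)\circ b$, and we denote it by $\Var^{-1}\sigma$. The same proposition gives
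\begin{equation}\label{classical}
\sgn Q_g=(-1)^{n(n+1)/2}\sgn\Var^{-1}\sigma .
\end{equation}

We return to a general $K$ and $g$, and suppose that $T$ is quasi-unipotent. Let $N$ be the logarithm of its unipotent part, so that $\tau N=-N\tau$. Let $\Psi^\pm$ be the generalized eigenspaces of $T$ for the eigenvalues $\pm1$. The primitive parts of their monodromy filtrations are the subquotients
$$P_l^\pm=\ker N^{l+1}/(\ker N^l+N\ker N^{l+2}),\qquad l\ge0,$$
of $\Psi^\pm$. They are real perverse sheaves. Let $q_l^\pm$ be the form $q_\rho(x,N^ly)$ on $E_\rho(P_l^\pm)$.

\begin{proposition}\label{jordan}
One has
\begin{align}
\sgn Q_{g,K}&=\sum_{l\ \mathrm{odd}}\sgn q_l^+-\sum_{l\ \mathrm{even}}\sgn q_l^-,\label{sig}\\
\ind(g;\chi_K)&=\sum_{l\ \mathrm{odd}}\chi_{P_l^+}(0)-\sum_{l\ \mathrm{even}}\chi_{P_l^-}(0).\label{trace}
\end{align}
\end{proposition}

\begin{proof}
The space $E_\rho(\Psi)$ is the orthogonal sum of $V^\pm=E_\rho(\Psi^\pm)$ and of a part $V'$ on which $T$ has no real eigenvalues. The eigenvalues in the upper half plane give a subspace of half dimension in $V'\otimes\CC$ which is isotropic for the Hermitian extension of $Q_{g,K}$. So $V'$ has signature $0$. On $V^-$ we have $T-1=-R^2$, and on $V^+$ we have $T-1=NR^2$, where in each case $R$ is an invertible real polynomial in $N$. Hence $Q_{g,K}$ is isomorphic to $-q_\rho$ on $V^-$ and to $q_\rho(\cdot,N\cdot)$ on $V^+$.

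Let $q$ be any non-degenerate symmetric form with a self-adjoint nilpotent operator $N$. The monodromy filtration centred at $0$ satisfies $W_{-1}^\perp=W_0$. So $q$ has the same signature as the induced form on $\Gr_0^W$. This space is the orthogonal sum of the subspaces $N^kP_{2k}$, where $P_l$ are the primitive parts, and $q(N^kx,N^ky)=q(x,N^{2k}y)$. Apply this to $V^-$ with the form $q_\rho$, and to $V^+/\ker N$ with the form $q_\rho(\cdot,N\cdot)$. Since $E_\rho$ is exact, their $l$-th primitive parts are $E_\rho(P_l^-)$ and $E_\rho(P_{l+1}^+)$. This proves (\ref{sig}).

Transport along the upper half circle identifies $H^j(F^-;K)$ with $\mathcal H^{j+1}(\Psi)_0$ and turns the conjugation on $F^-$ into $\tau T$. By Proposition~\ref{lef}, the Lefschetz number of $\tau T$ on the stalk of $\Psi$ at the origin is $-\int_{F^-_\RR}\chi_K\,d\chi$. By (\ref{ker}), its Lefschetz number on the stalk of $\ker(T-1)$ is $-\chi_K(0)$. Hence $\ind(g;\chi_K)$ is its Lefschetz number on the stalk of $\Phi$.

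The involution $\tau T$ interchanges the generalized eigenspaces for $\lambda$ and $\lambda^{-1}$, so only $\Psi^-$ and $\Psi^+/\ker N$ contribute. Their graded objects for the monodromy filtration are
$$\bigoplus_{0\le i\le l}N^iP_l^-\qquad\text{and}\qquad\bigoplus_{0\le i<l}N^iP_l^+ .$$
On $N^iP_l^\pm\cong P_l^\pm$ the involution $\tau T$ acts as $\pm(-1)^i\tau$. Summation over $i$ gives (\ref{trace}).
\end{proof}

To compare (\ref{sig}) with (\ref{trace}) we use the following results of Saito, which hold on germs of analytic spaces. An overview is given in \cite{S3}. We omit Tate twists and denote a Hodge module by its perverse sheaf.
\begin{enumerate}
\item[(H1)] A polarized Hodge module of weight $w$ is an orthogonal sum of intersection complexes with distinct irreducible supports, each of them a polarized Hodge module. If the support is a point, it is a polarized Hodge structure of weight $w$. In particular $S$ is then positive definite on real classes of type $(p,p)$. See \cite[5.1, 5.2]{S1}.
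\item[(H2)] If $X$ has pure dimension $n$, then $IC_X$ is a Hodge module of weight $n$. It is polarized by the Poincar\'e pairing multiplied by a sign depending only on $n$. For $n=2$ this sign is $-1$, as in the Hodge--Riemann relations. See \cite[Theorem~3.21]{S2} and \cite[(1.4.8)]{S3}.
\item[(H3)] Let $(K,S)$ be a polarized Hodge module of weight $w$ satisfying (\ref{star}). Then $T$ is quasi-unipotent, and $P_l^\pm$ is a Hodge module of weight $w-1+l$ polarized by $S_l(x,y)=(-c)^lS_\Psi(x,N^ly)$. Here $c$ is a universal sign which accounts for the convention on the sign of $N$; its value plays no role. See \cite[5.2.10]{S1} and \cite[(2.2.3), (2.2.4)]{S3}.
\item[(H4)] For every $X$, the perverse cohomology sheaves ${}^p\mathcal H^j(\RR_X)$ are canonically mixed Hodge modules. The sheaves $K_{jw}=\Gr^W_w{}^p\mathcal H^j(\RR_X)$ are polarizable Hodge modules of weight $w$. See \cite[\S2]{S2}.
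\end{enumerate}

The antilinear automorphism $\varphi\mapsto\overline{\varphi\circ\sigma}$ of the structure sheaf transports a Hodge module $K$ to a Hodge module $K^\sigma$ with perverse sheaf $\sigma^*K$ (cf.\ \cite[Appendix~A]{HW}). If $S$ polarizes $K$, then $(-1)^w\sigma^*S$ polarizes $K^\sigma$; the sign comes from the omitted twist $\RR(-w)$. We call the Hodge module $K$ {\em real} if $\tau$ comes from an isomorphism $K^\sigma\to K$. For a {\em real polarized} Hodge module we also require $S$ to have parity $w$. On a real Hodge module supported at the origin, $\tau$ interchanges $H^{p,q}$ and $H^{q,p}$.

The constructions in (H1)--(H4) are canonical and so commute with this transport. In (H3), the $V$-filtration along the real function $g$ is preserved. Its comparison with $\psi_gK$ uses the functions $g^a(\log g)^k$ with rational $a$. They are preserved by the lifting $\log g\mapsto\overline{\log g}$ of $\sigma$, which is the lifting that defines $\tau$ on $\Psi$. Consequently $IC_X$ is a real polarized Hodge module, the $P_l^\pm$ are real polarized if $K$ is, and the $K_{jw}$ are real.

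\section{The index of the gradient vector field on a real analytic variety}\label{sec3}

\begin{theorem}\label{main}
Let $X$ be a real germ of pure dimension $n\ge1$, and let $g$ be a real function which vanishes identically on no component of $X$. Then
\begin{equation}\label{eqmain}
\sgn Q_g=\alpha(0)-\int_{F^-_\RR}\alpha\,d\chi .
\end{equation}
Equivalently, $\ind_0\grad g=\sgn Q_g+\ind(g;1-\alpha)$.
\end{theorem}

The weight $1-\alpha$ vanishes wherever $X$ is a rational homology manifold. This gives the first corollary.

\begin{corollary}\label{cor1}
If $X$ is a rational homology manifold, for example $\CC^n$ or a quotient singularity, then
$$\ind_0\grad g=\sgn Q_g,$$
whatever the critical locus of $g$. If $X$ is smooth at the points of $X_\RR\setminus\{0\}$, then $\ind_0\grad g=\sgn Q_g+1-\alpha(0)$, whatever the complex singular locus of $X$.
\end{corollary}

The second corollary concerns the situation of \cite{EG1}.

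\begin{corollary}\label{cor2}
Let $X$ be a real $n$-dimensional icis, and let $g$ have no critical points on $X\setminus\{0\}$. Let $\Var:H_{n-1}(F,\partial F)\to\widetilde H_{n-1}(F)$ be the variation operator of $g$ on $X$. Then
$$\ind_0\grad g=(-1)^{n(n+1)/2}\sgn\Var^{-1}\sigma+(-1)^n\tr(\sigma\mid\Coker\Var).$$
Here $\Coker\Var=\widetilde H_{n-1}(\partial B)$ does not depend on $g$.
\end{corollary}

\begin{proof}
The link $\partial B$ is an open book with page $F$, so $H_j(\partial B,F)=H_{j-1}(F,\partial F)$. For $j=n$ the boundary map of the pair is $\pm\Var$. For $j=n-1$ the group is $H^n(F)=0$. Hence $\Coker\Var=\widetilde H_{n-1}(\partial B)$, compatibly with $\sigma$. The link is $(n-2)$-connected \cite{H}. So Example~\ref{exalpha} gives $1-\alpha(0)=(-1)^n\tr(\sigma\mid\widetilde H_{n-1}(\partial B))$. Now use Corollary~\ref{cor1} and (\ref{classical}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
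First let $X=\CC^n$ and $g=z_1^2+\dots+z_n^2$. The vanishing cycle $\Delta$ is a real sphere, so $\sigma_*\Delta=\Delta$. The Picard--Lefschetz formula \cite{AGV} reads $\Var x=(-1)^{n(n+1)/2}(x\circ\Delta)\Delta$. By (\ref{classical}), both sides of (\ref{eqmain}) are equal to $1$.

It therefore suffices to prove (\ref{eqmain}) up to a sign depending only on $n$. By (H2), this is the case $K=IC_X$ of part (b) of the next theorem.
\end{proof}

\begin{theorem}\label{hodge}
Let $K$ be a real polarized Hodge module of weight $w$.
\begin{enumerate}
\item[(a)] If a real function $f$ has an isolated critical point, then the form $q_f$ on $E_f(K)$ has signature $c^w\ind(f;\chi_K)$.
\item[(b)] If $g$ is any real function satisfying {\rm(\ref{star})}, then $\sgn Q_{g,K}=c^{w-1}\ind(g;\chi_K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1: (a) holds if $K$ is supported at the origin.}
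Then $K$ is a Hodge structure $H$, and $\ind(f;\chi_K)=\tr\tau$. The Hermitian form $S(x,\tau\bar y)$ pairs $H^{p,q}$ only with $H^{q,p}$. So $\bigoplus_{p>q}H^{p,q}$ is an isotropic subspace of half dimension in $\bigoplus_{p\ne q}H^{p,q}$. The latter space thus contributes nothing to the signature. It contributes nothing to the trace either, because $\tau$ interchanges its summands. For odd $w$ both sides of (a) are therefore $0$. For $w=2p$, the form $S$ is positive definite on the real part of $H^{p,p}$, and $\tau$ is an orthogonal involution of it. Hence
\begin{equation}\label{point}
\sgn q_f=\tr(\tau\mid H^{p,p})=\tr\tau .
\end{equation}

{\em Step 2: (b) holds for $K$ and $g$ provided that (a) holds, with $f=\rho$, for the modules $P_l^\pm$ occurring in Proposition~\ref{jordan}.}
Since $\tau N=-N\tau$, (H3) gives
$$q_l^\pm(x,y)=S_\Psi(x,\tau N^ly)=c^lS_l(x,\tau y).$$
So $q_l^\pm$ is $c^l$ times the form $q_\rho$ of the real polarized Hodge module $P_l^\pm$, which has weight $w-1+l$. The function $\rho$ takes no negative values on $\RR^m$, so $\ind(\rho;\beta)=\beta(0)$ for every weight $\beta$. Thus (a) gives
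$$\sgn q_l^\pm=c^l\,c^{w-1+l}\chi_{P_l^\pm}(0)=c^{w-1}\chi_{P_l^\pm}(0).$$
Now (b) follows from (\ref{sig}) and (\ref{trace}).

{\em Step 3: (a) holds in general.}
By (H1) and Step~1 we may assume that $K$ has no summand supported at the origin. The function $f$ is non-constant on every stratum of positive dimension, so (\ref{star}) holds for $g=f$. The modules $P_l^\pm$ occurring in Proposition~\ref{jordan} are subquotients of $\phi_fK[-1]$ and hence are supported at the origin. By Steps~1 and~2, (b) holds for $K$ and $f$. Proposition~\ref{stokes} gives
$$\sgn q_f=d\,c^{w-1}\ind(f;\chi_K).$$

It remains to see that the universal signs $d$ and $c$ coincide. Take $K=\RR_{\CC^2}[2]$ and $f=z_1^2+z_2^2$. Then $w=2$ and $\ind(f;\chi_K)=1$. The space $E_f(K)$ is spanned by the class $x$ dual to the plane $e^{-\pi i/4}\RR^2$. Since $\sigma$ preserves the orientation of $\CC^2$, the class $\tau x$ is dual to $e^{\pi i/4}\RR^2$. The intersection number of these planes is $\RR^2\circ i\RR^2=-1$. By (H2) we get $q_f(x,x)=1$. Hence $dc=1$.

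This proves (a). By Step~2, (b) now holds for every $g$.
\end{proof}

We next give a formula with no weight and no correction term. Let $X$ be any real germ, not necessarily pure-dimensional. Choose once and for all a polarization $S$ of each module $K_{jw}$ from (H4). Replacing $S$ by $S+(-1)^wS(\tau\cdot,\tau\cdot)$, which is again a polarization, we make $K_{jw}$ real polarized.

Let $g$ be any real function. By (H1), $K_{jw}=K'_{jw}\oplus K''_{jw}$, where $K'_{jw}$ satisfies (\ref{star}) and $K''_{jw}$ is supported in $g^{-1}(0)$. This decomposition is orthogonal and real. Put
$$\mathcal V_g=\bigoplus_{j,w}E_\rho(\phi_gK_{jw}[-1])=\bigoplus_{j,w}\Bigl(E_\rho(\phi_gK'_{jw}[-1])\oplus E_\rho(K''_{jw})\Bigr),$$
and equip this space with the form
$$\mathcal Q_g=\bigoplus_{j,w}(-1)^j\bigl(c^{w-1}Q_{g,K'_{jw}}\oplus c^wq_\rho\bigr).$$
If $X$ has pure dimension $n$, then $K_{nn}=IC_X$, and we polarize it as in (H2). In the situation of Theorem~\ref{main} the corresponding summand is $Q_g$ modulo its radical. The other $K_{jw}$ are then supported where $X$ is not a rational homology manifold.

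\begin{theorem}\label{all}
For every real germ $X$ and every real function $g$, the form $\mathcal Q_g$ is symmetric and non-degenerate, and
$$\ind_0\grad g=\sgn\mathcal Q_g .$$
If $g$ has an isolated critical point for a Whitney stratification of $X$, then $\mathcal V_g$ is the graded space of a canonical filtration on the vanishing cohomology $\widetilde H^*(F)$.
\end{theorem}

\begin{proof}
Symmetry and non-degeneracy were shown in Section~\ref{sec2}. The perverse truncations and the weight filtrations are compatible with $\tau$. Hence $\sum_{j,w}(-1)^j\chi_{K_{jw}}=\chi_{\RR_X}=1$ on $X_\RR$. The support of $K''_{jw}$ does not meet $F^-$, so $\ind(g;\chi_{K''_{jw}})=\ind(\rho;\chi_{K''_{jw}})$. Theorem~\ref{hodge} now gives
$$\sgn\mathcal Q_g=\sum_{j,w}(-1)^j\ind(g;\chi_{K_{jw}})=\ind(g;1).$$
If the critical point is isolated, then $\phi_g\RR_X$ and all $\phi_gK_{jw}$ are supported at the origin. The functor $\phi_g[-1]$ commutes with perverse cohomology, so it sends ${}^p\mathcal H^j(\RR_X)$ to $H^j(B,F)=\widetilde H^{j-1}(F)$. Being exact, it sends the $K_{jw}$ to the graded pieces of a filtration of this space.
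\end{proof}

Arnold \cite{A} bounded the index on $\RR^n$ by a mixed Hodge number. His inequality extends as follows.

\begin{theorem}\label{arnold}
In Theorem~\ref{main}, suppose that $g$ has an isolated critical point. Put $k=\lfloor n/2\rfloor$ and $\lambda=(-1)^n$. Let $h^{k,k}_\lambda$ be the Hodge number of type $(k,k)$ of the generalized $\lambda$-eigenspace of the monodromy in $IH^n(B,F)$. Then
$$|\ind(g;\alpha)|\le h_\lambda^{k,k}.$$
In particular, on an isolated singularity $|\ind_0\grad g-1+\alpha(0)|\le h_\lambda^{k,k}$.
\end{theorem}

\begin{proof}
For $K=IC_X$, the space $IH^n(B,F)$ is the stalk of $\Phi$, with the mixed Hodge structure induced from $\Psi$. In (\ref{trace}) the $P_l^\pm$ are Hodge structures of weight $n-1+l$. By Step~1 above, only those of even weight $2p$ contribute, and these are the ones with eigenvalue $\lambda$. By (\ref{point}), each contributes at most its Hodge number $h^{p,p}$ in absolute value. Their images under $N^{p-k}$ form a direct sum decomposition of $\Gr^W_{2k}$ of the $\lambda$-part of $\Phi$. So these Hodge numbers add up to $h_\lambda^{k,k}$.
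\end{proof}

\begin{example}
Let $X=\{xyz+x^4+y^4+z^4=0\}$ and $g=x+y+z$. The curve $X\cap g^{-1}(0)$ is of type $D_4$ and has three real branches. So $F^-_\RR$ has six end points, and $\ind_0\grad g=-2$. One blow-up resolves $X$, and the exceptional divisor is a triangle of real lines. Hence $H_1(\partial B)=\RR$ with trivial action of $\sigma$. The operator $\Var$ has rank $3$, and the correction term in Corollary~\ref{cor2} is $1$. Thus $\sgn Q_g=-3$, and the bound of Theorem~\ref{arnold} is attained.
\end{example}

The weight in Theorem~\ref{main} cannot be replaced by a constant correction, except in the evident case.

\begin{proposition}
The difference $\ind_0\grad g-\sgn Q_g$ is the same for all $g$ as in Theorem~\ref{main} if and only if $\alpha=1$ on $X_\RR\setminus\{0\}$. It vanishes for all such $g$ if and only if $\alpha=1$ on $X_\RR$.
\end{proposition}

\begin{proof}
The difference is $\ind(g;\beta)$ with $\beta=1-\alpha$. It equals $\beta(0)$ if $g\ge0$ on $X_\RR$, and it equals $\beta(0)$ for all $g$ if $\beta=0$ outside the origin. Suppose that the germ of $\beta$ does not vanish outside the origin. We must find $g$ with $\ind(g;\beta)\ne\beta(0)$.

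Take a subanalytic Whitney stratification of $X_\RR$ adapted to $\beta$. Among the strata adherent to the origin on which $\beta\ne0$, let $Z$ have maximal dimension, and let $b=\beta|_Z$. In the open star $U$ of $Z$, the set $Z$ is closed and $\beta$ vanishes outside $Z$. By the curve selection lemma, $Z$ contains a half-branch $\gamma$ of an irreducible real curve $C$. Let $f=\sum a_if_i^2$, where the $f_i$ are real generators of the ideal of $C$ and the $a_i>0$ are generic. Let $u$ be a real function which has odd order on $C$ and is positive on $\gamma$. It is negative on the other half-branch.

Let $\Sigma_r\subset\RR^m$ be the sphere of small radius $r$. On $X_\RR\cap\Sigma_r\cap\{u>0\}$ the function $f/u$ has compact sublevel sets. It vanishes only at the point of $\gamma$, which is a non-degenerate minimum of its restriction to $Z\cap\Sigma_r$. So for some $t(r)>0$ the set $\{f/u<t(r)\}$ lies in $U$ and contains no other critical point of this restriction. The largest such $t(r)\le1$ is subanalytic in $r$. Hence $t(r)>r^{2k}$ for large $k$ and small $r$.

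Put $g=f-u\,(z_1^2+\dots+z_m^2)^k$. Since $f$ vanishes on no component of $X$ other than $C$, the function $g$ vanishes on no component for all but finitely many $k$. The germ $X_\RR\cap\{g<0\}$ lies in $U$ and meets $Z\cap\Sigma_r$ in an open cell. The compact set $F^-_\RR\cap Z$ is the negative Milnor fibre of $g$ on $\overline Z$, so it is homotopy equivalent to this cell. Therefore $\ind(g;\beta)=\beta(0)-b$.
\end{proof}

\begin{remark}
For a non-isolated complex critical point one cannot replace $Q_g$ by the Seifert form on $H_{n-1}(F)$ twisted by $\sigma$, even if the real critical point is isolated. Let $g=(z_1^2+z_2^2+z_3^2)^2$ on $\CC^3$, which has index $1$. The form in question is $\pm\,a\circ\sigma_*b$ on $H_3(\CC^3,\{\Imm g>0\})\cong H_2(F)$. In the basis given by the planes $e^{\pi i/8}\RR^3$ and $e^{5\pi i/8}\RR^3$ its matrix is $\pm\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The signature is $0$.
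\end{remark}

\begin{remark}
Other known formulae for indices on singular varieties use residue forms or degrees of maps; see the survey \cite{EG4}. They include signature formulae for 1-forms on abelian quotient singularities \cite{EG3}, signature theorems for certain functions with one-dimensional critical locus \cite{SW}, and the results of \cite{Du1}, \cite{Du2}. Some of them apply to 1-forms which are not differentials, about which we say nothing.

Several ideas used above are due to others. The pairing of thimbles going to opposite half planes is taken from Pham \cite{P}. The comparison of a trace with a signature in Step~1 is the classical argument behind the Petrovskii inequalities \cite{Kh}. Mixed Hodge structures were applied to the index on $\RR^n$ in \cite{A} and \cite{V}. McCrory and Parusi\'nski \cite{MP} observed that only the eigenvalues $\pm1$ contribute to the Euler characteristics of real Milnor fibres. Witt classes of polarized Hodge modules are studied in \cite{FPS}.
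\end{remark}

\end{document}
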